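\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Resonantly decaying multi-component dark matter with magnetic
moments for the Fermi-LAT cluster gamma-ray line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multi-component dark matter model that emits a gamma-ray
line from the virial regions of galaxy clusters and almost none from the
Milky Way. The Fermi-LAT data hint at this pattern at $43$~GeV, and the
pattern has been taken as evidence against a dark matter origin. In our
model the dominant dark fermion is nearly degenerate with a partner that
decays into a lighter fermion and a photon through a one-loop magnetic
moment. A dark $U(1)$ potential of Mpc range brings the two levels into
resonance on one equipotential surface, which exists only in halos
heavier than about $10^{13}M_\odot$. We obtain the luminosity and the
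angular profile in closed form. At the brightness reported for Virgo and
Fornax, the Galactic line is over $10^7$ times weaker than for an
ordinary decay, and five orders of magnitude below the present limits.
One partner reproduces the uniform profile preferred by the data to
$0.15$ in enclosed flux fraction, and $N$ partners do so to $1/(2N)$.
The model predicts a step at the line energy in the isotropic gamma-ray
background, estimated at $30\%$ of the measured intensity.
\end{abstract}

\maketitle

\section{Introduction}

Dark matter has so far been seen only through gravity, and a
monochromatic gamma ray would be one of the clearest signs of its
particle nature. The $130$~GeV feature once reported from the Galactic
center \cite{130} did not persist \cite{lat2015}. A more recent hint in
the Fermi-LAT data is a line at $43.2$~GeV toward the Virgo, Fornax and
Ophiuchus clusters, with no counterpart in the inner Galaxy
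\cite{liang,fan}. It has been interpreted in terms of annihilation
\cite{feng,keshet}. Profumo \cite{profumo} reproduced the excess and
obtained a conditional global significance of $2.7\sigma$. He also found
that the emission fills the virial region, with the best fit for a
uniform surface brightness. Annihilation in a smooth halo is then too
concentrated, while annihilation in subhalos runs into the Galactic line
limits. He concluded that a dark matter origin is unlikely.

A line can also come from a radiative decay \cite{garny}. In the model
of Gu \cite{gu}, a heavier dark fermion turns into a lighter one and a
photon through a transition magnetic moment. The rate of such a decay is
the same everywhere. As we show below, any model with this property that
gives the cluster flux exceeds the Galactic limits \cite{lat2026} by a
factor of more than $30$. In this paper we remove that obstruction and
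obtain a broad profile at the same time. We let the magnetic decay be
fast, and we add a third fermion which makes up the dark matter and can
decay only by mixing with the unstable one. A long-range potential,
sourced by the dark matter itself, makes the mixing resonant near the
virial radius of a cluster. The Milky Way is too shallow to reach the
resonance.

Several ingredients are borrowed. The magnetic moment and its messengers
are those of Ref.~\cite{gu}. The level crossing is the
Mikheyev-Smirnov-Wolfenstein effect \cite{msw}, which has been studied
for neutrinos in long-range potentials \cite{lrf} and for oscillating
dark matter \cite{tyz}. Environment-dependent dark matter interactions
appear in Ref.~\cite{bct}. The closest works are Refs.~\cite{dg,dhj},
where a long-range field sourced by ordinary matter changes the
branching ratios of a mediator or opens a dark matter decay. To our
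knowledge, decay on a resonant surface of a halo, and its use for the
cluster line, are new. We compare with the published flux and profile
and do not refit the photon data.

\section{The model}

We extend the standard model (SM) by the gauge group
$U(1)_X\times U(1)_F$, with gauge fields $X$ and $C$ and couplings $g_X$
and $g_F$. The terms that we need are
\begin{align}
\mathcal{L}\supset{}&-\tfrac14X_{\mu\nu}X^{\mu\nu}
-\frac{\epsilon}{2c_W}B_{\mu\nu}X^{\mu\nu}
+\tfrac12m_X^2X_\mu X^\mu\nonumber\\
&-\tfrac14C_{\mu\nu}C^{\mu\nu}+|D_\mu\sigma|^2
-\lambda_\sigma\big(|\sigma|^2-\tfrac12v_\sigma^2\big)^2\nonumber\\
&+\sum_{i=1}^3\bar\chi_i(i\gamma^\mu D_\mu-m_i)\chi_i
+i\bar\psi\gamma^\mu D_\mu\psi\nonumber\\
&+\bar E(i\gamma^\mu D_\mu-M_E)E+|D_\mu\delta|^2
-M_\delta^2|\delta|^2\nonumber\\
&-\big(f_1\delta\bar E_R\chi_{1L}+f_2\delta\bar E_L\chi_{2R}
+y\sigma\bar\chi_3\chi_2+\textrm{H.c.}\big).
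\label{lag}
\end{align}
Here $B$ is the hypercharge field, $c_W$ is the cosine of the weak
angle, and $m_X$ is a Stueckelberg mass. The new fields are singlets of
$SU(3)_c\times SU(2)_L$, with charges $(Y,X,F)$ given by
\begin{gather}
\chi_{1,2}(0,1,0),\quad\chi_3(0,1,1),\quad\psi(0,0,-1),\nonumber\\
\sigma(0,0,1),\quad E(-1,0,0),\quad\delta(-1,-1,0).
\end{gather}
All new fermions are vector-like, so there are no anomalies. We neglect
the other renormalizable couplings, apart from a very small mixing with
the SM leptons that lets $E$ decay. In Ref.~\cite{gu}, $E$ belongs to a
left-right symmetric model. Only its hypercharge matters here.

\subsection{Symmetry breaking}

The expectation value $\langle\sigma\rangle=v_\sigma/\sqrt2$ breaks
$U(1)_F$. It gives masses to $C$ and to the radial mode of $\sigma$, and
it mixes $\chi_2$ with $\chi_3$:
\begin{equation}
m_C=g_Fv_\sigma\equiv\frac1\ell,\quad
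m_\sigma=\sqrt{2\lambda_\sigma}\,v_\sigma,\quad
\mu=\frac{yv_\sigma}{\sqrt2}.
\end{equation}
Throughout, our numerical example is
\begin{align}
&m_3=150~\textrm{GeV},\quad m_1=97.7~\textrm{GeV},\nonumber\\
&m_2-m_3=3.33\times10^{-9}~\textrm{eV},\nonumber\\
&m_X=60~\textrm{GeV},\quad\alpha_X=g_X^2/4\pi=0.05,\nonumber\\
&\epsilon=4\times10^{-6},\quad M_\delta=2M_E=1~\textrm{TeV},\nonumber\\
&f_1=1,\quad f_2=2\times10^{-9},\quad y=2.76\times10^{-20},\nonumber\\
&g_F=3.2\times10^{-24},\quad v_\sigma=m_\sigma=10^{-6}~\textrm{eV}.
\label{bench}
\end{align}
It gives $\ell=2$~Mpc and $\mu=1.95\times10^{-26}$~eV.

\subsection{Fermions}

We write $m_3=m$ and $m_2=m+\Delta$. For $\Delta=f_2=y=g_F=0$ the theory
has a $U(2)$ symmetry acting on $(\chi_2,\chi_3)$, which protects the
degeneracy. Up to logarithms, the leading corrections to $\Delta$ are
\begin{equation}
\frac{f_2^2m}{16\pi^2}\simeq4\times10^{-9}~\textrm{eV},\quad
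\frac1m\Big(\frac{f_1f_2M_E}{16\pi^2}\Big)^2\simeq
3\times10^{-10}~\textrm{eV}.
\end{equation}
They are comparable to $\Delta$ itself. Similarly, the fermion loop
shifts $m_\sigma^2$ by about $(ym/4\pi)^2\ll m_\sigma^2$.

The dark matter will be an asymmetric relic of $\chi_3$, with density
$n$ and cosmic mean $\bar n$. Charge conservation requires an opposite
$F$ charge to be made along with it. We assume that this charge is
carried by a dilute relativistic gas of $\psi$, which does not cluster.
Its Debye screening is negligible if
$n_\psi\langle1/p\rangle\ll v_\sigma^2$. For $n_\psi\sim\bar n$ and
momenta $p\sim10^{-4}$~eV today, this holds by six orders of magnitude.

\subsection{Gauge fields}

In the unitary gauge the static field equation is
\begin{equation}
(-\nabla^2+\ell^{-2})\,C_0=g_F(n-\bar n).
\end{equation}
Like charges repel, so the energy of $\chi_3$ is raised by
$V=g_FC_0=\beta mU$, where
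\begin{align}
U(\mathbf x)&=G\!\int\!d^3x'\,m[n(\mathbf x')-\bar n]\,
\frac{e^{-|\mathbf x-\mathbf x'|/\ell}}{|\mathbf x-\mathbf x'|},
\label{U}\\
\beta&=\frac{g_F^2}{4\pi Gm^2}=5.4\times10^{-15}.
\end{align}
Thus $U$ is the depth of the Newtonian potential of the dark matter, cut
off at the distance $\ell$. The relative corrections are of order $v^2$,
$(H_0\ell)^2$ and $V^2/m_\sigma^2$, with $v$ the halo velocity. The last
one comes from the shift of $|\sigma|$ and is $10^{-5}$ at $V=\Delta$.
The energy of $\chi_2$ is not shifted. The two levels therefore cross
where $U$ equals
\begin{equation}
U_c=\frac{\Delta}{\beta m}=3.7\times10^5~(\textrm{km/s})^2.
\label{Uc}
\end{equation}

Consider an NFW halo \cite{nfw}, $mn=\rho_s/[x(1+x)^2]$ with $x=r/r_s$.
We drop the term $\bar n$, which changes $U$ by $2\%$ of $U_c$. Set
\begin{equation}
U=U_s\frac{W(x)}{x},\quad U_s=4\pi G\rho_sr_s^2,\quad
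a=\frac{r_s}{\ell}.
\end{equation}
The field equation becomes $W''-a^2W=-(1+x)^{-2}$, with $W(0)=0$ and $W$
bounded. The function
\begin{equation}
h(t)=\tfrac12\big[e^{-t}\,\textrm{Ei}(t)-e^tE_1(t)\big]
\end{equation}
satisfies $h''-h=-t^{-2}$ and vanishes at infinity. Hence
\begin{align}
W(x)&=h(a+ax)-h(a)e^{-ax},\label{W}\\
U(0)&=U_s\,[1-ae^aE_1(a)].\label{U0}
\end{align}
Such expressions are known from Yukawa modifications of gravity
\cite{cc}. Being a convolution of two decreasing radial functions, $U$
decreases with $r$. A halo thus has one resonant sphere if $U(0)>U_c$,
and none if $U(0)<U_c$.

\section{Dark gauge boson decay}

The boson $X$ is lighter than the $\chi_i$. It decays into SM fermions
through the kinetic mixing, with a width
\begin{equation}
\Gamma_X\sim\alpha\epsilon^2m_X\simeq7\times10^{-12}~\textrm{GeV}.
\end{equation}
The Hubble rate at freeze-out, $T\simeq5$~GeV, is
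$3\times10^{-17}$~GeV. So $X$ stays in equilibrium with the SM plasma
and disappears long before nucleosynthesis. The fields $\sigma$, $C$ and
$\psi$ are never thermalized, because their production rates are
proportional to $y^2$ or $g_F^2$. We assume that $\sigma$ and $C$ start
in their ground state.

\section{Dark matter relic density}

Each dark fermion annihilates into $XX$ \cite{prv}, with
\begin{equation}
\langle\sigma v\rangle_i=\frac{\pi\alpha_X^2}{m_i^2}\,
\frac{(1-m_X^2/m_i^2)^{3/2}}{(1-m_X^2/2m_i^2)^2}.
\end{equation}
This is $6.1\times10^{-7}~\textrm{GeV}^{-2}$ for $\chi_1$ and
$3.2\times10^{-7}~\textrm{GeV}^{-2}$ for $\chi_{2,3}$. We take $\chi_1$
and $\chi_2$ to be symmetric. Their abundances, including antiparticles,
are \cite{kt}
\begin{equation}
\Omega_ih^2=\frac{2\times1.07\times10^9~\textrm{GeV}^{-1}\,x_f}
{\sqrt{g_*}\,M_{\rm Pl}\langle\sigma v\rangle_i}.
\end{equation}
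With $g_*\simeq86$ and $x_f=m_i/T_f\simeq27.5$ we find
$\Omega_1h^2\simeq0.9\times10^{-3}$ and
$\Omega_2h^2\lesssim1.6\times10^{-3}$. The second number is an upper
bound because $\chi_2\bar\chi_2$ also converts into the other fermions.
After $\chi_2$ has decayed, $\chi_1$ makes up a fraction
$\xi_1\lesssim1.6\%$ of the dark matter. Its annihilation gives
\begin{equation}
\frac{\xi_1^2\langle\sigma v\rangle_1}{2m_1}\lesssim
10^{-29}~\textrm{cm}^3\,\textrm{s}^{-1}\,\textrm{GeV}^{-1},
\end{equation}
well below the Planck limit of $3.2\times10^{-28}$ in the same units
\cite{planck}.

For $\chi_3$ we take as an input an asymmetry per unit entropy
$\eta=2.9\times10^{-12}$, as in asymmetric dark matter \cite{adm}. Then
\begin{equation}
\Omega_3h^2=2.74\times10^8\,\eta\,m/\textrm{GeV}\simeq0.12.
\end{equation}
Annihilation on this excess reduces the antiparticles by
$\exp(-0.264\sqrt{g_*}M_{\rm Pl}m\langle\sigma v\rangle_3\eta/x_f)
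\sim e^{-150}$ \cite{gsv}. The process
$\chi_2\bar\chi_2\to\chi_3\bar\chi_3$ restores an antiparticle fraction
of at most about $(\Omega_2/2\Omega_3)^2<10^{-4}$. We can therefore
identify the dark matter with $\chi_3$.

\section{Dark matter decay}

\subsection{Magnetic moment}

For $m\ll M_E,M_\delta$ the messenger loop generates the operator
$-d\,\bar\chi_{1L}\sigma^{\mu\nu}\chi_{2R}F_{\mu\nu}+\textrm{H.c.}$,
where \cite{gu}
\begin{equation}
d=\frac{ef_1f_2}{32\pi^2M_E}\,\frac{1-u+u\ln u}{(1-u)^2},\quad
u=\frac{M_\delta^2}{M_E^2}.
\end{equation}
The photon energy and the width of $\chi_2\to\chi_1\gamma$ are
\begin{align}
E_\gamma&=\frac{m^2-m_1^2}{2m}=43.2~\textrm{GeV},\\
\Gamma&=\frac2\pi\,d^2E_\gamma^3=6.0\times10^{-17}~\textrm{eV}
=(11~\textrm{s})^{-1}.
\end{align}
Since $m-m_1=52.3$~GeV is below both $m_X$ and $m_Z$, this is the only
unsuppressed two-body channel. The continuum comes from internal
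conversion of the photon, a correction of a few percent that we neglect.
The small primordial population of $\chi_2$ decays early enough to be
harmless for nucleosynthesis \cite{bbn}.

\subsection{Resonant conversion}

Along the orbit of a dark matter particle, the amplitudes $c_3$ and
$c_2$ obey
\begin{equation}
i\frac{d}{dt}\begin{pmatrix}c_3\\c_2\end{pmatrix}=
\begin{pmatrix}V(t)&\mu\\\mu&\Delta-i\Gamma/2\end{pmatrix}
\begin{pmatrix}c_3\\c_2\end{pmatrix}.
\end{equation}
We have removed the energy common to both states. The spin is a
spectator. For $q=c_2/c_3$ and $\zeta=V-\Delta+i\Gamma/2$ this gives
\begin{equation}
\dot q=-i\mu+i\zeta q+i\mu q^2.
\end{equation}
The damping keeps $|q|\lesssim2\mu/\Gamma<10^{-9}$, so the last term is
negligible. The difference $p=q-\mu/\zeta$ then obeys
$\dot p=i\zeta p+\mu\dot V/\zeta^2$ and is damped at the rate
$\Gamma/2$. When $|\dot V|\ll\Gamma^2$, $\zeta$ hardly changes within
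one damping time, and
\begin{equation}
\Big|\frac pq\Big|\lesssim\frac{2|\dot V|}{\Gamma|\zeta|}
\le\frac{4|\dot V|}{\Gamma^2}.
\end{equation}
For a particle crossing $1$~Mpc at $10^3$~km/s the right side is
$10^{-7}$. Hence $q=\mu/\zeta$, and the photon emission rate per
particle, $\Gamma|q|^2$, is a local function of the potential:
\begin{equation}
\mathcal R=\frac{\mu^2\Gamma}{(V-\Delta)^2+\Gamma^2/4}.
\label{rate}
\end{equation}
As $\Gamma/\Delta=1.8\times10^{-8}$, the resonance is very narrow:
\begin{align}
\mathcal R&\simeq\Gamma_0\,U_c\,\delta(U-U_c),\label{delta}\\
\Gamma_0&=\frac{2\pi\mu^2}{\Delta}=1.09\times10^{-27}~\textrm{s}^{-1}.
\end{align}
One crossing converts a fraction $2\pi\mu^2/|\dot V|\sim10^{-11}$ of the
particles. This is the Landau-Zener probability, which is known to be
independent of $\Gamma$ \cite{as}. The halo is not depleted.

Two other processes involve $y$. The off-shell decay
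$\chi_3\to\chi_1\gamma\sigma$ has a rate of order
$y^2\Gamma\sim10^{-40}~\textrm{s}^{-1}$. Where $V>\Delta$, $\chi_3$ can
also turn into $\chi_2$ by emitting a longitudinal $C$, at a rate of
order $y^2V/4\pi\lesssim10^{-5}\,\Gamma_0$. We neglect both.

\subsection{Galaxy clusters}

Let $\mathcal N(U)$ be the number of particles in a halo at potentials
deeper than $U$. By Eq.~(\ref{delta}), a halo of any shape emits photons
at the rate
\begin{equation}
L=-\Gamma_0\,\frac{d\mathcal N}{d\ln U}\bigg|_{U_c}.
\end{equation}
For an NFW halo with resonant radius $r_c=x_cr_s$ this becomes
\begin{equation}
L=\Gamma_0\,\frac{4\pi r_c^3\,n(r_c)}{s}
=\Gamma_0\,\frac{\mathcal N_s}{s}\Big(\frac{x_c}{1+x_c}\Big)^2,
\label{L}
\end{equation}
where $\mathcal N_s=4\pi\rho_sr_s^3/m$, and $s=1-x_cW'(x_c)/W(x_c)$ is
minus the logarithmic slope of $U$. Projecting the sphere, we obtain the
intensity at an impact parameter $b<r_c$ and the fraction of the flux
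within $b$:
\begin{align}
I(b)&=\frac{L}{8\pi^2r_c\sqrt{r_c^2-b^2}},\\
K(b,r_c)&=1-\sqrt{1-b^2/r_c^2}.\label{K}
\end{align}
For $b\ge r_c$ we have $K=1$. The source is a disk with a bright rim,
and it has no central peak however cuspy the halo is.

The apertures used for Virgo, Fornax and Ophiuchus are their virial
radii $R\equiv R_{200}$, which subtend $3.47^\circ$, $3.02^\circ$ and
$1.56^\circ$ \cite{fan,profumo}. At distances of about $16$, $20$ and
$120$~Mpc, this means $R\simeq1$~Mpc for the first two and $3.3$~Mpc for
the third. We take $H_0=67.4$~km/s/Mpc, a dark matter fraction of
$0.84$, and $R/r_s=5$ for all groups and clusters. Then
\begin{align}
U_s&=1.99\times10^6\,(R/\textrm{Mpc})^2~(\textrm{km/s})^2,\nonumber\\
\mathcal N_s&=6.9\times10^{68}\,(R/\textrm{Mpc})^3.
\end{align}
For $R=1$~Mpc we have $a=0.1$. Equation~(\ref{W}) gives $W(4.6)=0.853$,
so that $U=U_c$ at $r_c=0.92$~Mpc, with $s=0.96$. We chose $\Delta$ to
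place the sphere there. The luminosity and the mean intensity within $R$
are
\begin{align}
L_0&=5.3\times10^{41}~\textrm{s}^{-1},\nonumber\\
\bar I_0&=\frac{L_0}{4\pi^2R^2}
=1.4\times10^{-9}~\textrm{cm}^{-2}\,\textrm{s}^{-1}\,\textrm{sr}^{-1}.
\label{I0}
\end{align}
The Virgo and Fornax apertures cover $0.020$~sr. For an assumed exposure
of $4.5\times10^{11}~\textrm{cm}^2\,\textrm{s}$, Eq.~(\ref{I0}) gives
$13$ photons. The fits of Ref.~\cite{profumo}, as quoted in
Ref.~\cite{keshet}, give $10$--$16$. This rough normalization fixes only
$y$, and all line fluxes scale with it. Table~\ref{tab} lists the
results for other halos. By Eq.~(\ref{U0}), halos lighter than
$1.0\times10^{13}M_\odot$ have no resonance.

\begin{table}
\caption{\label{tab}The resonant sphere from Eqs.~(\ref{W}), (\ref{L})
and (\ref{K}). Lengths are in Mpc and masses in $10^{14}M_\odot$. The
mean intensity $\bar I$ is taken within $R$.}
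\begin{ruledtabular}
\begin{tabular}{ccccccc}
$R$&$M_{200}$&$x_c$&$s$&$r_c$&$L/L_0$&$\bar I/\bar I_0$\\
\hline
0.5&0.13&0.31&0.145&0.031&0.069&0.28\\
0.6&0.23&1.18&0.39&0.14&0.23&0.64\\
0.75&0.45&2.57&0.64&0.39&0.49&0.87\\
1&1.06&4.60&0.96&0.92&1&1\\
1.5&3.6&7.0&1.49&2.1&2.5&0.33\\
2&8.4&8.0&1.90&3.2&4.7&0.26\\
3.3&38&8.6&2.58&5.7&16&0.27
\end{tabular}
\end{ruledtabular}
\end{table}

We now compare with a uniform disk, whose enclosed fraction is
$b^2/R^2$. Put $A=r_c^2/R^2=0.846$ and $w=\sqrt{1-b^2/r_c^2}$. For
$b\le r_c$,
\begin{equation}
b^2/R^2-K=A(1-w^2)-1+w.
\end{equation}
The extreme values are $A-1=-0.154$ at $w=0$ and $A-1+1/(4A)=0.142$ at
$w=1/(2A)$. For $r_c<b\le R$ the difference is smaller than $1-A$ in
magnitude. The two profiles thus agree to $0.154$ at every radius, which
is comparable to the binomial error of $0.14$ for $13$ photons.

An ordinary decay is much further from uniform. Its flux within $b$ is
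proportional to the number of particles in the cylinder,
$\mathcal N_s\,g(b/r_s)$, where for $x>1$
\begin{equation}
g(x)=\ln\frac x2+\frac{\arccos(1/x)}{\sqrt{x^2-1}}.
\label{g}
\end{equation}
At $b=R/2$ it differs from the uniform disk by $g(2.5)/g(5)-1/4=0.36$.

The agreement can be improved at will. Replace $\chi_2$ by $N$ partners
with splittings $\Delta_k$ and mixings $\mu_k$, protected by $U(N+1)$.
If the levels are separated by much more than their widths, the rates
add and give $N$ concentric spheres. Each radius $r_k$ is set by
$\Delta_k$, and each luminosity by $\mu_k$. Now take any spherical
target profile, and let the continuous function $P(r)$ be the fraction
of its luminosity inside $r\le R$. The uniform disk corresponds to an
emissivity proportional to $(R^2-r^2)^{-1/2}$. Choose equal luminosities
and $P(r_k)=(k-\frac12)/N$. The resulting distribution $P_N$ satisfies
$|P-P_N|\le1/(2N)$. At fixed $b$, the kernel $K(b,r)$ is monotonic in
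$r$ and lies between $0$ and $1$. An integration by parts therefore
gives
\begin{equation}
\Big|\int K\,d(P-P_N)\Big|=\Big|\int(P-P_N)\,dK\Big|\le\frac1{2N}.
\label{Nshell}
\end{equation}
So $N$ partners reproduce the enclosed flux fraction of any such
template to $1/(2N)$, at all $b$. All their thresholds lie above
$U(R)=3.4\times10^5~(\textrm{km/s})^2$.

In the heavier clusters of Table~\ref{tab} the sphere lies outside the
aperture. These clusters are three to four times fainter within $R$ and
should show a ring beyond it. In particular, one partner gives only
$0.4$ photons from Ophiuchus and does not account for its excess. That
would need a further level with a threshold between $2\times10^6$ and
$1.3\times10^7~(\textrm{km/s})^2$. By Eqs.~(\ref{W}) and (\ref{U0}),
such a level resonates inside the Ophiuchus aperture and nowhere in
Virgo or Fornax, so its flux can be set independently.

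\subsection{The Milky Way}

The potential (\ref{U}) of an NFW halo is nowhere larger than $U_s$. For
the Galaxy we take $r_s=20$~kpc and a density of
$0.4~\textrm{GeV/cm}^3$ at $8.5$~kpc, which gives
$U_s=2.0\times10^5~(\textrm{km/s})^2$. M31 adds about
$10^4~(\textrm{km/s})^2$. Hence $U\le0.57\,U_c$ throughout the Galaxy,
including its center and its dwarf satellites. Equation~(\ref{rate})
then gives
\begin{equation}
\mathcal R_{\rm MW}\le\frac{\Gamma_0}{2\pi(1-0.57)^2}\,
\frac\Gamma\Delta=1.7\times10^{-35}~\textrm{s}^{-1}.
\label{MW}
\end{equation}
A decay with the same rate everywhere, as in Ref.~\cite{gu}, would
instead need
\begin{equation}
\mathcal R_{\rm dec}=\frac{L_0}{\mathcal N_s\,g(5)}
=6.4\times10^{-28}~\textrm{s}^{-1}
\label{dec}
\end{equation}
to produce the intensity (\ref{I0}). At equal cluster flux, the
resonance lowers the Galactic line by a factor of at least
$3\times10^7$.

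The Fermi-LAT limits are quoted as lifetimes of a particle of mass
$2E_\gamma$, and with $17$ years of data they lie at
$10^{29}$--$10^{30}$~s \cite{lat2026}. The flux is proportional to
$\mathcal R/m$, so the equivalent lifetime is $m/(2E_\gamma\mathcal R)$.
For Eq.~(\ref{dec}) it is $2.7\times10^{27}$~s, whatever the value of
$m$, and this is excluded. For Eq.~(\ref{MW}) it is at least
$10^{35}$~s.

\subsection{Isotropic background}

Distant halos produce a continuum that ends in a step at $E_\gamma$. If
$j(z)$ is the comoving photon emissivity, then
\begin{equation}
\frac{dI}{d\ln E}=\frac{j(z)}{4\pi H(z)},\qquad
E=\frac{E_\gamma}{1+z},
\end{equation}
where we have neglected absorption. To estimate $j(0)$ we use the halo
abundance
\begin{equation}
n_h(>M)=1.3\times10^{-5}\,M_{14}^{-1}e^{-M_{14}/4}~\textrm{Mpc}^{-3},
\end{equation}
with $M_{14}=M_{200}/10^{14}M_\odot$. This approximates the group and
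cluster counts of Ref.~\cite{tng}. Interpolation in Table~\ref{tab}
gives $j(0)=\int n_h\,dL\simeq4.5\times10^{-5}L_0~\textrm{Mpc}^{-3}$.
The height of the step is then
\begin{equation}
\frac{dI}{d\ln E}\simeq0.6\,\bar I_0\simeq
9\times10^{-10}~\textrm{cm}^{-2}\,\textrm{s}^{-1}\,\textrm{sr}^{-1}.
\label{step}
\end{equation}
The measured isotropic intensity at this energy is about
$3\times10^{-9}$ in the same units \cite{igrb}. The ordinary decay
(\ref{dec}) gives $5.9\times10^{-9}$ and exceeds it, whereas
Eq.~(\ref{step}) is about $30\%$ of it.

A step of this size is the sharpest test of the model, and a level added
for Ophiuchus would raise it. We have not fitted the isotropic spectrum
or recast the box search of Ref.~\cite{lat2026}, and such an analysis
could exclude the normalization (\ref{I0}). Some step is unavoidable if
Virgo is typical. Even if only halos at least as heavy as Virgo emitted,
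each with luminosity $L_0$, its height would be $0.13\,\bar I_0$.

At early times $U$ is a Gaussian field with zero mean and some variance
$U_c^2/\nu^2$. Averaging Eq.~(\ref{delta}), we find for any $\nu$
\begin{equation}
\langle\mathcal R\rangle=\Gamma_0\frac{\nu e^{-\nu^2/2}}{\sqrt{2\pi}}
\le\frac{\Gamma_0}{\sqrt{2\pi e}}=2.6\times10^{-28}~\textrm{s}^{-1}.
\end{equation}
This is far below the limit of about $10^{-25}~\textrm{s}^{-1}$ from the
microwave background \cite{sw}.

\section{Dark matter scattering and self-interaction}

At small momentum transfer the kinetic mixing couples $\chi_3$ to the
electromagnetic current. The cross section on a proton is
\begin{equation}
\sigma_p=\frac{16\pi\alpha\alpha_X\epsilon^2\mu_p^2}{m_X^4}
=7.7\times10^{-48}~\textrm{cm}^2,
\end{equation}
where $\mu_p$ is the reduced mass. In xenon this is equivalent to
$1.3\times10^{-48}~\textrm{cm}^2$ per nucleon. The LZ limit is
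$2.2\times10^{-48}~\textrm{cm}^2$ at its most sensitive mass and is
weaker at $150$~GeV \cite{lz}. As in Ref.~\cite{gu}, $\epsilon$ is
smaller than the contribution of the messenger loop, here by a factor of
at least $100$, so its value requires a cancellation. The line signal
does not depend on $\epsilon$.

The exchange of $X$ gives a self-interaction
\begin{equation}
\frac{\sigma}{m}\sim\frac{4\pi\alpha_X^2m}{m_X^4}
\sim10^{-10}~\textrm{cm}^2/\textrm{g}.
\end{equation}
The collision rate is negligible compared with $\Gamma$, so collisions
do not broaden the resonance. The force carried by $C$ is a fraction
$\beta\sim10^{-14}$ of gravity. Neither interaction changes the halos
that we used as input.

\section{Summary}

A gamma-ray line that fills the virial regions of clusters and is absent
from the Milky Way can come from dark matter. We have given a
renormalizable model in which a long-range potential drives the dark
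matter into resonance with a partner that decays through a magnetic
moment. The emission lies on one equipotential surface and has almost no
continuum. It supplies the $43$~GeV flux reported for Virgo and Fornax
with a nearly uniform profile, while the Galactic line is over $10^7$
times weaker than for an ordinary decay. The objections of
Ref.~\cite{profumo} based on the profile and on the Galactic limits
therefore do not apply to it.

The model does not make the hint more significant, and it has costs. The
asymmetry, the small couplings and the position of the resonance are
inputs. The Ophiuchus excess needs a second level, and our astrophysical
numbers assume spherical halos. The model can be tested with existing
data, since it predicts rings outside the virial radii of massive
clusters, no line from halos below about $10^{13}M_\odot$, and a step in
the isotropic background.

\end{document}
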